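\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Generating functions of additive orbifold classes]
{Generating Functions of Additive Orbifold Classes: Wreath Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a group $A$ we construct a characteristic class of possibly singular
$A$-varieties through which all additive characteristic classes factor, and we
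prove a Dey--Wohlfahrt formula for its values on wreath products.
The coefficients form an explicit graded ring. The part of degree zero is
Ohmoto's formula for orbifold Chern classes, and another specialization gives
its Hirzebruch class analogue. In general the coefficient ring also has
nilpotents, which yield classes invisible to Hirzebruch's. In particular, each
cusp form of weight two and prime level defines an additive invariant of
singular orbifolds, with a closed generating function.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act on a possibly singular complex variety $X$, so that
$G_n=G^n\rtimes S_n$ acts on $X^n$. Let $A$ be a group for which the number
$j_r(A)$ of subgroups of index $r$ is finite for all $r$. Averaging
Chern--Schwartz--MacPherson classes \cite{Mac} of fixed loci gives the orbifold
Chern class
$$C^{(A)}(X/G)=\frac1{|G|}\sum_{\rho\in\Hom(A,G)}C_*(1_{X^{\rho(A)}}).$$
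The main theorem of Ohmoto \cite[Theorem 1.2]{O} is the identity
\begin{equation}\label{Ohmoto}
\sum_{n=0}^\infty C^{(A)}(X^n/G_n)\,z^n
=\exp\Big(\sum_{B}\frac{(zD)^{|A:B|}}{|A:B|}\,C^{(B)}(X/G)\Big).
\end{equation}
Here $B$ runs over the subgroups of finite index, and $D^r$ is induced by the
diagonal $X\to X^r$ (see \S\ref{series}). For a point it is the enumeration of
$\Hom(A,G_n)$ by Wohlfahrt \cite{W} and M\"uller \cite{Mu}.

Ohmoto suggested that other characteristic classes, notably the Hirzebruch
class of Brasselet--Sch\"urmann--Yokura \cite{BSY}, should obey such formulae.
For $A=\Z$ and trivial $G$ this was proved by
Cappell--Maxim--Sch\"urmann--Shaneson--Yokura \cite{CMSSY}, extending work of
Moonen. Maxim--Sch\"urmann \cite{MS} refined their result equivariantly and
proposed the wreath product case. For other $A$ there are formulae for
numerical invariants (Tamanoi \cite{Ta}, Farsi--Seaton \cite{FS}) and, when
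$A=\Z^m$, for classes in the Grothendieck ring \cite{GLM}. In this paper we find
\emph{all} additive characteristic classes attached to an arbitrary $A$, and we
extend (\ref{Ohmoto}) to all of them at once.

Let $\Lambda_A$ be the group of characters $A\to\C^*$ of finite order, written
additively. Let $P_A=\bigoplus_jP_A^j$ be the commutative graded $\Q$-algebra
with generators $t_\lambda$ $(\lambda\in\Lambda_A)$ of degree one and the
following relations, in which $q:=2t_0$:
\begin{align}
t_\lambda t_\mu&=t_\lambda t_{\mu-\lambda}+t_\mu t_{\lambda-\mu}
&&(\lambda,\ \mu,\ \lambda-\mu\neq0),\tag{R1}\\
q\,t_\lambda&=t_\lambda(t_\lambda+t_{-\lambda})&&(\lambda\ne0).\tag{R2}
\end{align}
In \S2 we construct a natural transformation $\T^A$ from the Grothendieck
group of $A$-varieties over $X$ to $H_*(X^A)\otimes P_A$. Write $X_\rho$ for
$X$ with $A$ acting through $\rho$, and put
$$\T^{(A)}(X/G)=\frac1{|G|}\sum_{\rho\in\Hom(A,G)}\T^A(X_\rho)
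\ \in\ H_*(X)\otimes P_A .$$
For $B$ of finite index in $A$, set
$$\tr(t_\mu)=\sum_{\lambda|_B=\mu}t_\lambda\quad(\mu\in\Lambda_B),\qquad
\nu=\prod_{\lambda\neq0,\ \lambda|_B=0}(1+t_\lambda).$$
We shall see that $\tr$ extends to a ring homomorphism $P_B\to P_A$. Define
$$\Psi_B^A(c\otimes u)=c\otimes\nu^{\,k+j}\tr(u)
\qquad(c\in H_k(X),\ u\in P_B^j),$$
where $k$ denotes complex dimension.

\begin{thm}\label{main}
Assume that $j_r(A)<\infty$ for all $r$. For every finite group $G$ and every
$G$-variety $X$,
$$\sum_{n=0}^\infty\T^{(A)}(X^n/G_n)\,z^n
=\exp\Big(\sum_{B}\frac{(zD)^{|A:B|}}{|A:B|}\,\Psi_B^A\,\T^{(B)}(X/G)\Big).$$
The component with coefficients in $P_A^0=\Q$ is formula {\rm(\ref{Ohmoto})}.
\end{thm}

No additive class is missed by this theorem. By an \emph{$A$-class} we mean any
universal polynomial in the Chern classes of the isotypic parts of the tangent
bundle along the fixed locus. It need not be multiplicative. We call it
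\emph{additive} if it satisfies the blow-up relation, as it must in order to
extend to singular varieties compatibly with proper maps and with cutting and
pasting (see Definition \ref{class}).

\begin{thm}\label{univ}
Let $\Phi$ be an $A$-class with coefficients in a $\Q$-vector space $V$, and
let $\Phi_k$ be its $k$-dimensional part.
\begin{enumerate}
\item $\Phi$ is additive if and only if $\Phi_k=\ell_k\T^A_k$ for some linear
maps $\ell_k:P_A\to V$. These maps are unique.
\item Assume that $j_r(A)<\infty$ for all $r$. Suppose only that the averages
$\Phi(M/G)=\frac1{|G|}\sum_\rho\Phi(M_\rho)$ satisfy the blow-up relation for
all finite $G$. Then there are linear maps $\ell_k:P_A\to V$ such that
$\Phi_k(M/G)=\ell_k\T_k^{(A)}(M/G)$ for all $G$ and all $G$-manifolds $M$.
\end{enumerate}
\end{thm}

The formula suggested by Ohmoto is one specialization. Let $T_{y*}(Y;\gamma)$
be the un-normalized Atiyah--Singer class of \cite{CMSS}. Given a surjection
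$v:A\to\Z$, choose $a$ with $v(a)=1$ and put
$$T^{(A,v)}_{y}(X/G)=\frac1{|G|}\sum_\rho T_{y*}\big(X^{\rho(\ker v)};\rho(a)\big).$$
For $B$ of finite index write $v(B)=d(B)\Z$ with $d(B)>0$, and let
$v_B=v|_B/d(B)$. Let $\psi_d$ multiply $H_k$ by $d^{-k}$ and replace $y$ by $y^d$.

\begin{cor}\label{Hirz}
In the situation of Theorem \ref{main}, with $X$ quasi-projective,
$$\sum_{n=0}^\infty T_{-y}^{(A,v)}(X^n/G_n)\,z^n
=\exp\Big(\sum_{B}\frac{(zD)^{|A:B|}}{|A:B|}\,
\psi_{d(B)}T_{-y}^{(B,v_B)}(X/G)\Big).$$
\end{cor}

Without a group action, the Hirzebruch class is the only multiplicative class
that is additive, up to rescaling (\cite{BSY}, \cite{We}). With a group action
there are usually more. Each normal subgroup $A'$ with cyclic quotient,
together with a generator $a$ of $A/A'$, gives a homomorphism
$h_{A',a}:P_A\to\C[q]$. It turns $\T^A(X)$ into the normalized Atiyah--Singer
class of $(X^{A'};a)$.

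\begin{thm}\label{nil}
Let $A$ be finite. The common kernel of the $h_{A',a}$ is the nilradical of
$P_A$, and it is finite dimensional. It vanishes if and only if the
abelianization of $A$ is $(\Z/2)^m$ $(m\ge0)$, $\Z/3$ or $\Z/4$.
\end{thm}

The nilradical sees modular forms. In \S\ref{cusp} we attach an additive
invariant $\chi_\omega(X;G)$ to each cusp form $\omega$ of weight two for
$\Gamma_0(p)$, $p$ prime. Theorem \ref{main}, already for $A=\Z$, then gives
\begin{equation}\label{cuspformula}
\sum_{n=0}^\infty\chi_\omega(X^n;G_n)\,z^n
=\chi_\omega(X;G)\,(1-z)^{-\chi(X/G)}\sum_{p\,\nmid\,r}\frac{z^r}{r}.
\end{equation}

Several ingredients have other sources. Relation (R1) is the blow-up relation
of Kontsevich--Pestun--Tschinkel \cite{KPT}. For finite $A$, the quotient of
$P_A$ by the products $t_\lambda t_{-\lambda}$ $(\lambda\ne0)$ is the sum of
their groups $\mathcal B_n\otimes\Q$ for the abelian quotients of $A$. Those
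groups receive birational invariants of smooth projective varieties. Their link
with modular symbols is due to \cite{KPT}, and to Kresch--Tschinkel \cite{KT}
for orbifolds and $\Gamma_0(p)$. Lemma \ref{many} and the map $\tr$ have
counterparts for symbols in \cite[\S2]{HKT}. Testing a class on a blow-up in
codimension two is the method of Weber \cite{We}. The count in
\S\ref{generating} is the covering space argument of \cite{Ta}; see also
\cite{Mu}, \cite{O}. We treat neither the Hodge module coefficients of
\cite{CMSSY} nor classes that are not additive, such as the elliptic class.

\section{Additive equivariant classes}

\subsection{Characteristic classes}
Varieties are reduced and separated, but may be reducible. $H_k(X)$ denotes
either the rational Chow group of dimension $k$ or the Borel--Moore group
$H_{2k}(X;\Q)$. Pushforwards along evident proper maps are often suppressed.
In this section $A$ is any group. Its actions and representations are always
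assumed to factor through finite quotients. A \emph{manifold} is a nonsingular
quasi-projective variety.

Let $M$ be an $A$-manifold and $F$ a component of $M^A$. Then
$TM|_F=\bigoplus_\pi\pi\otimes T_\pi$, where $\pi$ runs over the irreducible
representations. The trivial one is denoted by $0$, so $T_0=TF$.

\begin{definition}\label{class}
An \emph{$A$-class} $\Phi$ with coefficients in $V$ consists of one polynomial
over $V$ in the Chern classes of the $T_\pi$ for each possible family of ranks.
Evaluating on $[F]$ and summing over $F$ gives $\Phi(M)\in H_*(M^A)\otimes V$.
Let $\widetilde M$ be the blow-up of $M$ along a closed invariant submanifold
$Z$, with exceptional divisor $E$. The \emph{defect} is
$$\delta(M,Z)=\Phi(\widetilde M)-\Phi(E)-\Phi(M)+\Phi(Z)\ \in\ H_*(M^A)\otimes V.$$
We say that $\Phi$ satisfies the \emph{blow-up relation}, or is
\emph{additive}, if the image of $\delta(M,Z)$ in $H_*(M)\otimes V$ is zero
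whenever $M$ is projective.
\end{definition}

A \emph{system} over a commutative $\Q$-algebra $R$ is a family $g=(g_\pi)$ with
$g_0\in x^{-1}+R[[x]]$ and $g_\pi\in R[[x]]$ for $\pi\ne0$. Put
$f_\pi=1+g_\pi$ and $Q=xf_0$, so that $Q(0)=1$. The system defines an $A$-class
$$\tau_g(M)=\sum_F\Big(Q(T_0)\prod_{\pi\ne0}f_\pi(T_\pi)\Big)\frown[F],$$
where a series is evaluated on a bundle as the product over the Chern roots.
This class commutes with cross products. For $\lambda,\mu\in\Lambda_A$ put
$$\Delta_{\lambda\mu}=g_\lambda(x_1)g_{\mu-\lambda}(x_2-x_1)
+g_\mu(x_2)g_{\lambda-\mu}(x_1-x_2)-g_\lambda(x_1)g_\mu(x_2).$$
The polar terms cancel or form difference quotients, so
$\Delta_{\lambda\mu}\in R[[x_1,x_2]]$. We call $g$ a \emph{solution} if all
$\Delta_{\lambda\mu}$ vanish and $g_\pi=0$ whenever $\dim\pi>1$.

\subsection{The coefficient ring}\label{ring}
For a subgroup $\Lambda'\subset\Lambda_A$, the ring with the same presentation
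on the generators indexed by $\Lambda'$ is a retract of $P_A$. The retraction
kills the other generators. It respects (R1) because it is impossible for
exactly one of $\lambda,\mu,\lambda-\mu$ to lie outside $\Lambda'$.

\begin{prop}\label{solution}
Let $\xi(x)=(1-e^{-qx})/q\in\Q[q][[x]]$. The series
\begin{equation}\label{g}
g_0=\frac1{\xi},\qquad
g_\lambda=\frac{t_\lambda}{1+(t_\lambda-q)\xi}\quad(\lambda\neq0)
\end{equation}
form a solution over $P_A$. Every solution over $R$ is the image of this one
under a unique homomorphism $P_A\to R$, which sends $t_\lambda$ to the constant
term of the series indexed by $\lambda$.
\end{prop}

\begin{proof}
Put $\xi_i=\xi(x_i)$, $e_i=1-q\xi_i$ and $\eta=\xi_2-\xi_1$. Then
$\xi(x_2-x_1)=\eta/e_1$ and $\xi(x_1-x_2)=-\eta/e_2$. Let
$(a,\epsilon)=(t_\lambda,1)$ if $\lambda\ne0$, and $(a,\epsilon)=(1,0)$ if
$\lambda=0$. Thus $g_\lambda(x_i)=a/\alpha_i$ with
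$\alpha_i=\epsilon e_i+a\xi_i$. The identity $e_1\alpha_2-e_2\alpha_1=a\eta$
gives $\Delta_{\lambda\lambda}=0$.

For $\lambda\ne\mu$ we may assume by symmetry that $\mu\neq0$. Put
$$b=t_\mu,\quad c=t_{\mu-\lambda},\quad d=t_{\lambda-\mu},\quad
\sigma=c+d-q,\quad\beta=e_2+b\xi_2,\quad\gamma=e_2+c\eta.$$
We have $c\sigma=d\sigma=0$ by (R2). We also have $ab=ac+\epsilon bd$, by (R1)
if $\lambda\neq0$ and trivially otherwise. Hence $ab\sigma=0$. Now
$$g_{\mu-\lambda}(x_2-x_1)=\frac{ce_1}\gamma,\qquad
g_{\lambda-\mu}(x_1-x_2)=\frac{de_2}{\gamma-\sigma\eta}=\frac{de_2}\gamma,$$
and therefore
\begin{align*}
\alpha_1\beta\gamma\,\Delta_{\lambda\mu}
&=ace_1\beta+bde_2\alpha_1-ab\gamma\\
&=ab\,(e_1e_2+ce_1\xi_2+de_2\xi_1-\gamma)=ab\,\sigma\,\xi_1e_2=0.
\end{align*}
As $\alpha_1\beta\gamma$ is not a zero divisor, (\ref{g}) is a solution. Its
constant terms are the $t_\lambda$, including $t_0=q/2$.

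Conversely, take any solution, call its constant terms $t_\lambda$, and put
$q=2t_0$. For $\lambda,\mu,\lambda-\mu\ne0$ the equation
$\Delta_{\lambda\mu}(0,0)=0$ is (R1). The equation
$\Delta_{\lambda\lambda}(x,x)=0$ reads
\begin{equation}\label{ode}
g_\lambda'=qg_\lambda-g_\lambda^2 .
\end{equation}
For $\mu\neq0$, the equation $\Delta_{0\mu}(0,0)=0$ reads
$g_\mu'(0)=t_\mu t_{-\mu}$, and with (\ref{ode}) it gives (R2). So we obtain a
homomorphism $P_A\to R$. Finally, for $i\ge1$, equation (\ref{ode}) expresses
$i$ times the coefficient of $x^i$ (or $i+2$ times, if $\lambda=0$) through $q$
and the earlier coefficients. A solution is thus determined by its constant terms.
\end{proof}

For a pair $u=(\lambda,x)$ we write $g(u)=g_\lambda(x)$ and $f(u)=f_\lambda(x)$.

\begin{lem}\label{many}
For a solution $g$ and pairs $u_i=(\lambda_i,x_i)$, $1\le i\le m$,
\begin{equation}\label{manyeq}
\sum_ig(u_i)\prod_{j\neq i}f(u_j-u_i)-\prod_jf(u_j)+1=0.
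\end{equation}
\end{lem}

\begin{proof}
We claim that $\prod_jg(u_j)=\sum_ig(u_i)\prod_{j\ne i}g(u_j-u_i)$ for $m\geq1$.
Multiply the identity for $u_1,\dots,u_{m-1}$ by $g(u_m)$, and substitute
$$g(u_i)g(u_m)=g(u_i)g(u_m-u_i)+g(u_m)g(u_i-u_m).$$
The first summands give the required terms with $i<m$. By the identity for
$u_1-u_m,\dots,u_{m-1}-u_m$, the second summands add up to the term with $i=m$.
This proves the claim by induction. Summing it over all nonempty subsets of
$\{1,\dots,m\}$ gives (\ref{manyeq}).
\end{proof}

The only denominators in (\ref{manyeq}) are the $x_i$ with $\lambda_i=0$ and the
$x_i-x_j$ with $\lambda_i=\lambda_j$. So variables attached to distinct
characters may be set equal.

\subsection{Natural transformation}
We first compute the defect in a model case.

\begin{lem}\label{model}
Let $g$ be a system and $N$ an $A$-vector bundle on an $A$-manifold $Z$. Suppose
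that $g_\pi=0$ for all $\pi$ with $\dim\pi>1$, or that only characters occur in
$N|_{Z^A}$. Embed $Z$ in $\overline N=\PP(N\oplus1)$ as the zero section. Then the
defect $\delta(\overline N,Z)$ of $\tau_g$ pushes forward on $Z^A$ to the left
side of {\rm(\ref{manyeq})} capped with $\tau_g(Z)$. Here the $u_i$ are the pairs
$(\lambda,x)$ with $\lambda\in\Lambda_A$ and $x$ a Chern root of the eigenbundle
$N_\lambda$.
\end{lem}

\begin{proof}
Let $p$ denote any projection to $Z$, and put $\Pi_i=\prod_{j\ne i}f(u_j-u_i)$.
The fixed locus of the bundle of lines $\PP(N)$ is
$\coprod_\lambda\PP(N_\lambda)$. Let $\zeta=c_1(\OO(-1))$. By the Euler sequence,
the relative tangent bundle contributes to $\tau_g$ on $\PP(N_\lambda)$ the factor
$$\prod_{\lambda_j=\lambda}Q(x_j-\zeta)
\prod_{\lambda_j\ne\lambda}f_{\lambda_j-\lambda}(x_j-\zeta).$$
A power series $\theta(\zeta)$ on $\PP(N_\lambda)$ pushes forward to
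$\sum_i\theta(x_i)/\prod_{j\neq i}(x_j-x_i)$, with $i,j$ indexing the roots of
$N_\lambda$. Hence, for any family $\theta=(\theta_\lambda)$ of power series,
$$p_*\big(\theta(\OO(-1))\frown\tau_g(\PP(N))\big)
=\sum_i\theta(u_i)\Pi_i\frown\tau_g(Z).$$
We apply this formula to $E=\PP(N)$, to $\overline N$, and twice to the blow-up
$\widetilde N$ of $\overline N$, which is $\PP(\OO(-1)\oplus1)$ over $E$. The
resulting factors in front of $\tau_g(Z)$ are, respectively,
$$\sum_i\Pi_i,\qquad\prod_jf(u_j)+\sum_if(-u_i)\Pi_i,\qquad
\sum_i\big(f(u_i)+f(-u_i)\big)\Pi_i .$$
Subtracting the first two from the third and adding $1$ gives the assertion.
\end{proof}

\begin{prop}\label{blowup}
If $g$ is a solution, the defect $\delta(M,Z)$ of $\tau_g$ vanishes for every
$A$-manifold $M$ and every closed invariant submanifold $Z$.
\end{prop}

\begin{proof}
We deform to the normal bundle $N$ of $Z$. Let $\mathcal M$ be the blow-up of
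$M\times\mathbb A^1$ along $Z\times0$, and let
$\mathcal Z\cong Z\times\mathbb A^1$ be the proper transform. A defect restricts
to zero away from the centre. By the localization sequence and homotopy
invariance, $\delta(\mathcal M,\mathcal Z)$ is therefore the pushforward of
$\varepsilon\times[\mathbb A^1]$ for a class $\varepsilon$ on $Z^A$.

Let $W$ be either of the divisors $M\times1$ and $\overline N$ in $\mathcal M$.
It meets $\mathcal Z$ transversally in a copy of $Z$, so the blow-up along
$\mathcal Z$ restricts over $W$ to the blow-up along $Z$. Only the components
$F$ of $\mathcal M^A$ which meet $\mathcal Z$ contribute to the defects. Such an
$F$ is not contained in $W$, so $A$ acts trivially on $\OO(W)|_F$. Consequently,
over $F$, in each of the four manifolds entering $\delta(\mathcal M,\mathcal Z)$
the fixed locus is transversal to the preimage of $W$, and the normal bundle of
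that preimage contributes the factor $Q(\OO(W))$. Intersecting with $W$ gives
$$\varepsilon=Q(\OO(W))\frown\delta(W,Z)\qquad\text{on }W^A.$$
The class $Q(\OO(W))$ is invertible, and $\OO(W)$ is trivial on $Z$. Hence
$\delta(W,Z)$ is the pushforward of $\varepsilon$. Take $W=\overline N$ and
project to $Z^A$. Lemmas \ref{model} and \ref{many} give $\varepsilon=0$. Now
take $W=M\times1$.
\end{proof}

Let $K^A(X)$ be the group generated by equivariant morphisms $[Y\to X]$, subject
only to $[Y\to X]=[Y'\to X]+[Y\setminus Y'\to X]$ for closed invariant
$Y'\subset Y$. We use Bittner's presentation \cite[\S\S5, 7]{Bi}. For finite $A$
and quasi-projective $X$, it says that $K^A(X)$ is generated by the proper maps
from $A$-manifolds to $X$, with defining relations $[\emptyset]=0$ and
$[\widetilde M]-[E]=[M]-[Z]$. The case of any $A$ follows by a direct limit over
finite quotients. From now on $\tau^A$ denotes the class of the solution (\ref{g}).

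\begin{thm}\label{transf}
For each $A$-variety $X$ there is a unique homomorphism
$\T^A:K^A(X)\to H_*(X^A)\otimes P_A$ with
$\T^A[\varphi:M\to X]=\varphi_*\tau^A(M)$ for all proper maps from $A$-manifolds.
Moreover:
\begin{enumerate}
\item[(i)] $\T^A$ commutes with proper pushforward and with cross products;
\item[(ii)] the $P_A^0$-component of $\T^A[\varphi:Y\to X]$ is
$C_*(\varphi_*1_{Y^A})$;
\item[(iii)] $\T^A[Y\to X]=0$ if $Y$ has an equivariant morphism to a finite
$A$-set $S$ without fixed points.
\end{enumerate}
\end{thm}

\begin{proof}
For quasi-projective $X$, existence follows from Proposition \ref{blowup} and
the presentation. For general $X$ we use Chow's lemma, made equivariant by
taking the fibre product over $X$ of the finitely many translates. With
noetherian induction it gives a proper equivariant $p:X'\to X$, with $X'$
quasi-projective, which has an equivariant section $s$ over the pieces of a
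finite invariant partition of $X$ into subvarieties. Put $\T^A=p_*\T^As_*$. For
a proper $\varphi:M\to X$, the product $M\times_XX'$ is quasi-projective and
proper over both factors. The section $s$ defines a class over this product whose
images are $[\mathrm{id}_M]$ and $s_*[\varphi]$. This yields
$\T^A[\varphi]=\varphi_*\tau^A(M)$. Since $p_*$ is onto, these classes
$[\varphi]$ generate $K^A(X)$, which proves uniqueness.

Properties (i) and (ii) can be checked on these generators. For (ii), note that
in degree zero $Q=1+x$ and $f_\pi=1$ for $\pi\neq0$. In (iii) the class is pushed
forward from $X\times S$, which has no fixed point.
\end{proof}

We write $\T^A(X)=\T^A[\mathrm{id}_X]$.

\subsection{Universality}

\begin{proof}[Proof of Theorem \ref{univ}]
(1) Sufficiency is Proposition \ref{blowup}. For necessity, let $U$ be the
polynomial ring over $\Q$ on variables $b_{\pi,i}$ $(i\ge0)$. Let $g$ be the
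generic system, in which $b_{\pi,i}$ is the coefficient of $x^i$ in $f_\pi$. By
Proposition \ref{solution}, $P_A=U/J$, where $J$ is generated by the coefficients
of the $\Delta_{\lambda\mu}$ and of the $g_\pi$ with $\dim\pi>1$.

Fix $k$. On a component $F$, expand the $k$-dimensional part of $\tau_g$ in
products of monomial symmetric functions of the Chern roots of the $T_\pi$. The
coefficient of each such product is a monomial in the $b_{\pi,i}$. This monomial
determines the product and all the ranks. Indeed, for $\pi\ne0$ the rank of
$T_\pi$ is the number of factors $b_{\pi,i}$, and $\dim F$ is $k$ plus the degree
of the product. Hence $\Phi_k=L_k(\tau_g)_k$ for a linear map $L_k:U\to V$. We
must show that $L_k(J)=0$.

Let $I\subset U$ be spanned by the degrees of the defects of $\tau_g$ on
projective pairs $(M,Z)$. Multiply such a pair by an abelian variety $Y$ of
dimension $k$ with trivial action, and project to $Y$. Since $\tau_g(Y)=[Y]$,
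additivity of $\Phi$ gives $L_k(I)=0$.

The elements $\deg\tau_g(M)$, for projective $M$, span a subring of $U$. We claim
that it is all of $U$. The space $\PP^{i+1}$ with trivial action gives
$(i+2)b_{0,i}$ plus a polynomial in the $b_{0,l}$ with $l<i$. For $\pi\ne0$ there
is an $M$ whose fixed locus is nonempty of pure dimension $i$, with normal bundle
$\pi\otimes L$ and $L$ ample. If $\pi$ is a character of order $m$, take the
Fermat hypersurface of degree $m$ in $\PP^{i+2}$, with $A$ acting by $\pi$ on one
coordinate. If $\dim\pi>1$, take $\PP(\pi\otimes\OO(1)\oplus1)$ over $\PP^i$. Then
$\deg\tau_g(M)$ is a nonzero multiple of $b_{\pi,i}$ plus a polynomial in the
$b_{0,l}$ and in the $b_{\pi,l}$ with $l<i$. The claim follows by induction. As
pairs can be multiplied by manifolds, $I$ is an ideal.

Let $Z=Y_1\times Y_2$ be a product of abelian varieties of dimensions $i$ and
$j$, with trivial action. Let $L_1,L_2$ be pulled back from ample line bundles
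on the factors. For $N=\lambda\otimes L_1\oplus\mu\otimes L_2$, Lemma \ref{model}
gives
$$\deg\delta(\overline N,Z)=\int_Z\Delta_{\lambda\mu}(c_1L_1,c_1L_2).$$
This is a nonzero multiple of the coefficient of $x_1^ix_2^j$ in
$\Delta_{\lambda\mu}$. Next take $Z=Y_1$ and $N=\pi\otimes L_1$ with $\dim\pi>1$.
The blow-up has no fixed point, so the defect has degree $-\int_Zg_\pi(c_1L_1)$.
Thus $J\subset I$, and $L_k$ descends to $\ell_k$. The claim above, applied to
the manifolds $M\times Y$, also proves uniqueness.

(2) Let $A_m$ be the intersection of the subgroups of index at most $m$, and let
$H=A/A_m$, a finite group. By M\"obius inversion over the subgroups of $H$, the
sum of $\Phi(M_\rho)$ over the \emph{surjections} $\rho:A\to H$ is an additive
$H$-class. The subgroups of index at most $m$ in $H$ intersect trivially. So the
kernel of such a $\rho$ contains $A_m$, and equals it by comparing indices. Hence
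the average of $\Phi$ over $\Aut(H)$ is an additive $H$-class $\Phi'$.

If $|G|\le m$, then $\Hom(A,G)=\Hom(H,G)$, and $\Aut(H)$ permutes this set. So
$\Phi(M/G)=\Phi'(M/G)$. Apply (1) to $\Phi'$, and recall from \S\ref{ring} that
$P_H$ is a retract of $P_A$. We obtain maps $\ell_k^{(m)}$ with the required
property for $|G|\le m$. Let $W_m\subset P_A$ be spanned by the coefficients of
the classes $\T_k^{(A)}(M/G)$ with $|G|\le m$. The restriction of $\ell_k^{(m)}$
to $W_m$ is determined by $\Phi$. These restrictions therefore define a linear
map on $\bigcup_mW_m$, and any extension of it to $P_A$ will do.
\end{proof}

\section{Wreath products}

\subsection{Formal power series}\label{series}
With rational coefficients, the $G_n$-equivariant homology of $X^n$ is the
invariant part of $H_*(X^n)$, and averaging identifies it with the coinvariants
$H_*(X^n)_{G_n}$. Theorem \ref{main} is an identity in the commutative algebra
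$$\prod_{n\ge0}z^n\,H_*(X^n)_{G_n}\otimes P_A .$$
Its product $\odot$ is induced by the cross product, and
$D^r:H_*(X)\to H_*(X^r)_{G_r}$ is induced by the diagonal. Under the
identification these are the operations of \cite[\S4]{O}.

If all $j_r(A)$ are finite, so is $\Hom(B,G)$ for each $B$ of finite index,
because the kernels have bounded index in $A$. Thus every coefficient in
Theorem \ref{main} is a finite sum.

\subsection{Diagonal operators}
Let $B\subset A$ have finite index $r$. The restriction
$\Lambda_A\to\Lambda_B$ has finite kernel. For $\mu\in\Lambda_B$ put
$\bar g_\mu=\sum_{\lambda|_B=\mu}g_\lambda$, with $g_\lambda$ as in (\ref{g}).

\begin{lem}\label{trace}
The map $\tr$ extends to a graded ring homomorphism $P_B\to P_A$, and
$$\prod_{\lambda|_B=\mu}f_\lambda(x)=1+\nu\tr\big(g_\mu(x)\big).$$
\end{lem}

\begin{proof}
Apply Lemma \ref{many} to the pairs $(\lambda,x)$ with $\lambda|_B=\mu$. Each
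product $\prod_{j\ne i}f(u_j-u_i)$ equals $\nu$, so
$\prod f_\lambda=1+\nu\bar g_\mu$.

We show that $\bar g$ is a solution for $B$. If $\mu$ or $\mu'$ is not a
restriction, all three terms of $\Delta_{\mu\mu'}$ vanish for $\bar g$.
Otherwise apply Lemma \ref{many} to the pairs $(\lambda,x_1)$ with
$\lambda|_B=\mu$ together with the pairs $(\lambda',x_2)$ with
$\lambda'|_B=\mu'$. This gives
\begin{align*}
(1+\nu\bar g_\mu(x_1))(1+\nu\bar g_{\mu'}(x_2))-1
={}&\nu\bar g_\mu(x_1)\big(1+\nu\bar g_{\mu'-\mu}(x_2-x_1)\big)\\
&+\nu\bar g_{\mu'}(x_2)\big(1+\nu\bar g_{\mu-\mu'}(x_1-x_2)\big),
\end{align*}
that is, $\nu^2\Delta_{\mu\mu'}=0$. The element $\nu$ has constant term $1$ in a
graded ring, so it is not a zero divisor. Hence $\bar g$ is a solution. By
Proposition \ref{solution} it is the image of the universal one under a
homomorphism, which is $\tr$ on the generators.
\end{proof}

For a $B$-variety $X$ let $\Nm X\cong X^r$ be the variety of maps $\phi:A\to X$
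with $\phi(ba)=b\phi(a)$ for $b\in B$. The group $A$ acts by right translation.
The fixed maps are the constant ones, so $(\Nm X)^A=X^B$.

\begin{prop}\label{norm}
For every $B$-morphism $Y\to X$,
$$\T^A[\Nm Y\to\Nm X]=\Psi_B^A\,\T^B[Y\to X]\quad\text{in }H_*(X^B)\otimes P_A.$$
\end{prop}

\begin{proof}
We first show that the left side is additive in $Y$. Let $Y'\subset Y$ be closed
and invariant. Partition $\Nm Y$ into the invariant subvarieties $Y_i$ of maps
with values in $Y'$ on exactly $i$ of the $r$ cosets. Recording those cosets
gives an equivariant morphism from $Y_i$ to the set of $i$-element subsets of
$B\backslash A$. For $0<i<r$ this set has no fixed point. By Theorem
\ref{transf}(iii), only $Y_0=\Nm(Y\setminus Y')$ and $Y_r=\Nm Y'$ contribute.

Both sides commute with proper pushforward, so we may now assume that $Y=X=M$ is
a manifold. Along $M^B$, the tangent bundle of $\Nm M$ is coinduced from $TM$. By
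Frobenius reciprocity, its $\lambda$-eigenbundle is the $\lambda|_B$-eigenbundle
of $TM$. By Lemma \ref{trace}, $\tau^A(\Nm M)$ is therefore obtained from
$\tau^B(M)$ by replacing each $g_\mu$ by $\nu\tr(g_\mu)$.

On a component of $M^B$, the class $\tau^B(M)$ is the product of the tangent roots
and of factors $1+g_\mu(x)$. The coefficient of $x^i$ in $g_\mu$ has degree $i+1$
in $P_B$. In a $k$-dimensional term containing $m$ factors $g_\mu$, the exponents
$i$ add up to $-k$, so the coefficient has degree $j=m-k$. The replacement
applies $\tr$ to this term and multiplies it by $\nu^m=\nu^{k+j}$.
\end{proof}

\subsection{Generating functions}\label{generating}

\begin{proof}[Proof of Theorem \ref{main}]
Consider finite $(A\times G)$-sets $S$ on which $G$ acts freely, and let $n(S)$
be the number of $G$-orbits. Let $X^S$ be the $A$-variety of $G$-maps $S\to X$.
An ordered set of orbit representatives identifies $X^S$ with $X^{n(S)}$,
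uniquely up to $G_{n(S)}$. So $\T^A(X^S)$ defines an element
$$w(S)\in z^{n(S)}H_*(X^{n(S)})_{G_{n(S)}}\otimes P_A,$$
and $w(S\sqcup S')=w(S)\odot w(S')$ by Theorem \ref{transf}(i).

The automorphism group of the $G$-set $G\times\{1,\dots,n\}$ is $G_n$. A
homomorphism $\rho:A\to G_n$ thus makes it one of our sets $S$, with
$X^S=(X^n)_\rho$. Each isomorphism class arises from $|G_n|/|\Aut S|$
homomorphisms. If $S$ consists of $m_i$ copies of pairwise non-isomorphic
transitive sets $S_i$, then $|\Aut S|=\prod_im_i!\,|\Aut S_i|^{m_i}$. Hence
$$\sum_n\T^{(A)}(X^n/G_n)z^n=\sum_{[S]}\frac{w(S)}{|\Aut S|}
=\exp\Big(\sum_{[S]\ \mathrm{transitive}}\frac{w(S)}{|\Aut S|}\Big).$$

A transitive $S$ with $n(S)=r$ has $r|G|$ points, which $\Aut S$ permutes freely.
So the last sum equals the sum of $w(S)/(r|G|)$ over the isomorphism classes of
\emph{pointed} transitive sets $(S,s)$. These are classified by the stabilizer of
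$s$, which is the graph of a homomorphism $\theta:B\to G$ on a subgroup $B$ of
index $r$.

Sending $\phi\in X^S$ to the map $a\mapsto\phi(a^{-1}s)$ identifies $X^S$ with
$\Nm X_\theta$. As orbit representatives take the points $a_i^{-1}s$, where the
$a_i$ represent $B\backslash A$. The constant maps then lie on the diagonal of
$X^r$. Proposition \ref{norm} gives
$$w(S)=z^rD^r\,\Psi^A_B\,\T^B(X_\theta).$$
Summation over $(B,\theta)$ proves the formula. In degree zero $\Psi_B^A$ is the
identity, so the last assertion follows from Theorem \ref{transf}(ii).
\end{proof}

The same proof, with $w(S)$ defined by $\T^A[Y^S\to X^S]$, gives the formula for
the classes $[Y^n\to X^n]$ of any $G$-morphism $Y\to X$. In particular it holds
for the map to a point, even when the variety is not compact.

\section{Specializations}

\subsection{Hirzebruch classes}
Let $A'$ be normal in $A$, with $A/A'$ cyclic and generated by $a$. Define
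$h=h_{A',a}:P_A\to\C[q]$ by $h(t_0)=q/2$ and, for $\lambda\neq0$, by
$$h(t_\lambda)=\frac q{1-\lambda(a)}\quad\text{if }\lambda|_{A'}=0,\qquad
h(t_\lambda)=0\quad\text{otherwise}.$$
The relations are checked directly after retracting to the characters of $A/A'$.
Put $q=y-1$ and $x'=(1-y)x$. For a character $\lambda$ of $A/A'$, including
$\lambda=0$, formula (\ref{g}) gives
$$h(f_\lambda(x))=\frac{1-y\lambda(a)^{-1}e^{-x'}}{1-\lambda(a)^{-1}e^{-x'}},$$
while $h(f_\lambda)=1$ for all other $\lambda$. These are the series which define
the Atiyah--Singer class of a manifold \cite[\S2]{CMSS}. By \cite{CMSS}, that
class extends to an additive transformation commuting with proper pushforward.
Comparing on generators, we get for every quasi-projective $X$
\begin{equation}\label{AS}
(1-y)^k\,h\,\T_k^A(X)=T_{-y,k}(X^{A'};a).
\end{equation}

\begin{proof}[Proof of Corollary \ref{Hirz}]
Let $h$ and $h_B$ be the homomorphisms attached to $v$ and $v_B$, and let
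$d=d(B)$. We have
$$\sum_{\zeta^d=w}\frac1{1-\zeta}=\frac d{1-w}\quad(w\ne1),\qquad
\frac12+\sum_{\zeta^d=1,\,\zeta\neq1}\frac1{1-\zeta}=\frac d2 .$$
Hence $h\circ\tr=d^{\,j}h_B$ on $P_B^j$. Also
$$h(\nu)=\prod_{\zeta^d=1,\,\zeta\ne1}\frac{y-\zeta}{1-\zeta}=\frac{y^d-1}{d(y-1)}.$$
For $u\in P_B^j$ write $h_B(u)=c\,(y-1)^j$ with $c\in\C$. Then
$$(1-y)^k\,h\big(\nu^{k+j}\tr u\big)=d^{-k}(1-y^d)^k\,c\,(y^d-1)^j.$$
So the specialization (\ref{AS}) carries $\Psi_B^A$ to $\psi_d$. It commutes with
$\odot$ and $D^r$, and we apply it to Theorem \ref{main}.
\end{proof}

\begin{exam}
Let $A=\Z$. By \cite[Theorem 1.1]{CMSS}, $T^{(\Z,\mathrm{id})}_y(X/G)$ pushes
forward to the Hirzebruch class of the quotient variety. For trivial $G$ we thus
recover the formula of \cite{CMSSY} for the symmetric products of $X$.
\end{exam}

\subsection{Nilpotent classes}

\begin{proof}[Proof of Theorem \ref{nil}]
Write $P=P_A$ and $\Lambda=\Lambda_A$. Consider a homomorphism from $P$ to a local
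$\Q$-algebra $R$. Let $S$ consist of $0$ and of those $\lambda\ne0$ for which
$t_\lambda$ is a unit in $R$. Put $s_0=0$, and $s_\lambda=1/t_\lambda$ for nonzero
$\lambda\in S$. For such $\lambda$, (R2) gives $t_{-\lambda}=q-t_\lambda$. If
$\lambda,\mu\in S$ and $\lambda,\mu,\lambda+\mu\neq0$, then (R1) gives
$t_{\lambda+\mu}(t_\lambda+t_\mu-q)=t_\lambda t_\mu$. So $S$ is a subgroup, and
$$s_{\lambda+\mu}=s_\lambda+s_\mu-q\,s_\lambda s_\mu\qquad(\lambda,\mu\in S).$$

Suppose that $R$ is a field and $q=0$. Then $s$ is additive on a finite group, so
$S=0$ and all $t_\lambda$ vanish. Hence $P/(q)$ is finite dimensional.

Suppose instead that $q=1$ in $R$. By (R2), $t_\lambda=0$ for $\lambda\notin S$.
The map $w=1-s$ is a character $S\to R^*$, and $1-w_\lambda$ is a unit for
$\lambda\ne0$. So $S$ is cyclic, of order $m$ say, and $w$ sends a generator to a
root of the $m$-th cyclotomic polynomial. Thus $P\to R$ factors through some
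$h_{A',a}$ at $q=1$. Apply this to the local rings of $P/(q-1)$. It shows that a
homogeneous element of the common kernel vanishes in $P/(q-1)$, and so is killed
by a power of $q$. Since $P$ is noetherian and $P/(q)$ is finite dimensional, the
common kernel is finite dimensional. It is a proper graded ideal, hence
nilpotent. It contains the nilradical because $\C[q]$ is reduced.

The pairs $(A',a)$ correspond to cyclic subgroups of $\Lambda$ with a faithful
character, so there are $|\Lambda|=\dim P^1$ of them. Let
$h^j:P^j\otimes\C\to\C^{|\Lambda|}$ collect their values at $q=1$. Its kernel is
defined over $\Q$, since Galois conjugation permutes the pairs. Counting
dimensions, we see that $P$ is reduced if and only if $h^1$ is bijective and
$P^2=qP^1$.

Suppose that $\lambda$ has order greater than $2$ and that
$\mu\notin\langle\lambda\rangle$. Put $\beta(\pm\lambda,\mu')=\pm1$ for
$\mu'\in\mu+\langle\lambda\rangle$, and $\beta=0$ on all other pairs. Then
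$\beta(\alpha,\gamma)$ is odd in $\alpha$ and depends on $\gamma$ only modulo
$\alpha$. It follows that
$t_\alpha t_\gamma\mapsto\beta(\alpha,\gamma)+\beta(\gamma,\alpha)$ respects
(R1). This functional kills $t_\alpha t_{\pm\alpha}$ and $qP^1$, and its value on
$t_\lambda t_\mu$ is $1$. So $P^2\ne qP^1$.

If $P$ is reduced, every element of order greater than $2$ therefore generates
$\Lambda$. This leaves $(\Z/2)^m$, $\Z/4$ and the groups of odd prime order $p$.
For $p\ge5$, the element $t_1+t_{-1}-t_2-t_{-2}$ is nonzero and lies in
$\ker h^1$.

Conversely, let $\Lambda$ be $(\Z/2)^m$, $\Z/3$ or $\Z/4$. The matrix of $h^1$ is
block triangular with respect to inclusion of cyclic subgroups. Its diagonal
blocks are $(1/2)$ and
$\left(\begin{smallmatrix}c&\bar c\\ \bar c&c\end{smallmatrix}\right)$ with
$c+\bar c=1$ and $c\neq\bar c$, so it is invertible. It remains to see that
$P^2$ vanishes modulo $q$.

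For $(\Z/2)^m$, (R2) kills the squares. By (R1), each of $t_\lambda t_\mu$,
$t_\lambda t_{\lambda+\mu}$, $t_\mu t_{\lambda+\mu}$ is the sum of the other two,
so all three vanish. For $\Z/3$ we have $t_1t_2=t_1^2+t_2^2$ and
$t_1^2=t_2^2=-t_1t_2$. For $\Z/4$ we have $t_2^2=0$, $t_1^2=t_3^2=-t_1t_3$, and
$$t_1t_2-t_2t_3=t_1^2=-t_3^2,\qquad t_1t_2+t_2t_3=t_1t_3 .$$
In both of these cases every quadratic monomial vanishes.
\end{proof}

\subsection{Cusp forms}\label{cusp}
Let $p$ be a prime. We view a cusp form of weight two for $\Gamma_0(p)$ as a
holomorphic differential $\omega$ on $X_0(p)$. For nonzero $(c,d)\in(\Z/p)^2$, let
$[c,d]$ be its integral from $\gamma0$ to $\gamma\infty$, where
$\gamma\in SL_2(\Z)$ has bottom row congruent to $(c,d)$. By Manin \cite{Ma},
these paths generate the homology of $X_0(p)$ relative to the cusps, and
$$[uc,ud]=[c,d]\ \ (u\ne0),\qquad[d,-c]=-[c,d],\qquad[c,d]=[c,d-c]+[c-d,d].$$
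Put $m(c,d)=[c,d]+[d,c]=[c,d]-[c,-d]$ and $m(0,0)=0$. This function is symmetric,
is odd in each variable, and satisfies $m(c,d)=m(c,d-c)+m(d,c-d)$. In particular
$m(c,0)=m(c,\pm c)=0$.

So $t_ct_d\mapsto m(c,d)$ defines a linear map $\ell_\omega:P_{\Z/p}\to\C$, zero
outside degree two. Extend it to $P_\Z$ by the retraction, and for any
$G$-variety $X$ define
$$\chi_\omega(X;G)=\ell_\omega(\theta),\qquad
\theta=\frac1{|G|}\sum_{\rho:\Z\to G}\T^\Z[X_\rho\to pt].$$
The map $\ell_\omega$ kills the ideal generated by $q$ and the $t_\lambda^2$.
Modulo this ideal $Q=1+x$ and $f_\lambda=1+t_\lambda$. For a projective manifold
we therefore have
$$\chi_\omega(X;G)=\frac1{|G|}\sum_{\gamma\in G}\ \sum_{F\subset X^\gamma}
\chi(F)\sum_{i<j}m(c_i,c_j),$$
where the $e^{2\pi\sqrt{-1}\,c_i/p}$ are the eigenvalues of order $p$ of $\gamma$
along the component $F$, listed with multiplicity.

\begin{prop}
Formula {\rm(\ref{cuspformula})} holds for every $G$-variety $X$. If
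$\omega\ne0$, then $\ell_\omega$ is nonzero on the nilradical of $P_{\Z/p}$.
\end{prop}

\begin{proof}
Let $\theta_j$ be the part of $\theta$ of degree $j$, so that
$\theta_0=\chi(X/G)$. Let $\tr_r$ and $\nu_r$ belong to $r\Z\subset\Z$. By
\S\ref{generating}, the left side of (\ref{cuspformula}) is $\ell_\omega$ applied to
$$(1-z)^{-\theta_0}\exp\Big(\sum_r\frac{z^r}r
\big(\nu_r\tr_r\theta_1+\nu_r^2\tr_r\theta_2+\cdots\big)\Big).$$
Replacing $\rho$ by its inverse shows that $\theta_1$, and hence $\tr_r\theta_1$,
is invariant under $t_\lambda\mapsto t_{-\lambda}$. Since $m$ is odd,
$\ell_\omega$ kills all multiples of such an element. Only the terms
$\ell_\omega(\tr_r\theta_2)$ remain. If $p\nmid r$, they equal
$\ell_\omega(\theta_2)$, because $m(c/r,d/r)=m(c,d)$. If $p\mid r$, they vanish,
because $\tr_r t_\mu$ retracts to $0$ or to $\sum_ct_c$. This proves
(\ref{cuspformula}).

Suppose that $\ell_\omega$ kills the nilradical. By Theorem \ref{nil} it is a
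linear combination of the components of $h^2$. Averaging over $(\Z/p)^*$, we may
take the same coefficient for the $p-1$ components with $A'=0$. Evaluation on
$qt_1$ shows that this coefficient is zero, and evaluation on $q^2$ then gives
$\ell_\omega=0$. Hence $[c,d]=[c,-d]$ for all $(c,d)$. This says that $\omega$ has
the same periods as its pullback under $\tau\mapsto-\bar\tau$. That pullback is
antiholomorphic, so $\omega=0$.
\end{proof}

For $G=\Z/p$ we have $\chi_\omega(X;G)=\frac{p-1}p\,\ell_\omega\T^G[X\to pt]$. The
elements $\T^G[X\to pt]$ span $P_G$, by the proof of Theorem \ref{univ}. So for
$\omega\neq0$, the invariant $\chi_\omega$ is not a linear combination of the
coefficients of the genera $\chi_y(X^G)$ and $\chi_y(X;\gamma)$, $\gamma\ne0$.

\begin{exam}
The first case is $p=11$. Here the relations force
$m(1,3)=m(1,4)=-m(1,7)=-m(1,8)$, and all other $m(1,d)$ are zero. For a smooth
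projective surface with an action of $\Z/11$, the invariant $\chi_\omega$ is thus
proportional to the number of fixed points of type $\frac1{11}(1,3)$ minus the
number of type $\frac1{11}(1,7)$. This count extends additively to all singular
$\Z/11$-varieties, and (\ref{cuspformula}) computes $\chi_\omega$ on all their
wreath products.
\end{exam}

\end{document}
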